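\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,slashed,geometry}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Stwo}{\mathbb S^2}
\newcommand{\p}{\partial}
\newcommand{\bg}{\mathbf g}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bD}{\mathbf D}
\newcommand{\uL}{\underline L}
\newcommand{\f}{\mathrm f}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cchi}{\check\chi}
\newcommand{\sn}{\slashed\nabla}
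\newcommand{\nm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vort}{vort}

\title{Rough Relativistic Euler Flows via Kirchhoff's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of S.~Yu. It bounds from below the lifespan of a smooth
three-dimensional relativistic Euler flow, with vorticity and entropy, in terms of the $H^{2+}$
norm of the initial velocity and enthalpy and of Sobolev and H\"older norms of the transported
variables. Earlier arguments at this regularity obtain the necessary Strichartz estimate from
wave packets or from conformal energy estimates. We use neither. On an acoustic light cone,
the error in Kirchhoff's formula is bounded by the energy flux. For the wave produced by a
mollified source, the flux is in turn bounded by the $L^2_tL^\infty_x$ norm of the wave. These
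two inequalities close, and duality gives the Strichartz estimate. The proof is self-contained
apart from textbook facts. In particular, it assumes no low-regularity result for wave equations.
\end{abstract}

\tableofcontents

\section{Introduction}

We study a perfect fluid on Minkowski space $(\R^{1+3},M)$, $M=\mathrm{diag}(-1,1,1,1)$.
Its state is given by the logarithmic enthalpy $h$, the entropy $s$ and the future-directed
four-velocity $v$, with $v_\mu v^\mu=-1$. The equations of motion are
\begin{subequations}\label{euler}
\begin{align}
v^\kappa\p_\kappa h+c^2\p_\kappa v^\kappa&=0,\\
v^\kappa\p_\kappa v_\mu+\p_\mu h+v_\mu v^\kappa\p_\kappa h-q\,\p_\mu s&=0,\\
v^\kappa\p_\kappa s&=0.
\end{align}
\end{subequations}
Here the sound speed $c\in(0,1]$ and the ratio $q$ of temperature to enthalpy are functions of
$(h,s)$, determined by an arbitrary equation of state.

The classical theory bounds the lifespan in terms of the $H^{5/2+}$ norm of the data.
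Yu \cite{Yu} showed that $H^{2+}$ is enough for the sound waves, provided that the vorticity
$\omega$ and the entropy are smoother. His hypotheses involve two quantities of Disconzi and
Speck \cite{DS}, denoted by $\cC$ and $\cD$. They are corrected versions of $\curl\omega$ and
$\Delta s$ (see Definition \ref{defvar}). Our purpose is to prove his theorem by a much shorter route.

\begin{theorem}[Main theorem]\label{intromain}
Let $2<N<5/2$ and $0<\alpha<1$. Suppose that the data of a smooth solution of \eqref{euler}
take values in a compact subset $\mathcal K$ of the regime of hyperbolicity, and that
\[
\nm{h,v,\omega}_{H^N}+\nm{s}_{H^{N+1}}+\nm{\cC,\cD}_{C^{0,\alpha}}\le D\qquad\text{at }t=0 .
\]
Then the solution exists for a time depending only on $N,\alpha,D,\mathcal K$. During this time
the Sobolev norms above remain bounded, as does $\nm{\cC,\cD}_{C^{0,\delta}}$ for a fixed $\delta>0$.
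\end{theorem}

The precise version is Theorem \ref{main}. Like the theorem of \cite{Yu}, it is an a priori
estimate for smooth solutions.

\subsection{Overview of Previous Low-Regularity Results}

For quasilinear wave equations in three dimensions, Bahouri--Chemin \cite{BC}, Tataru \cite{Ta} and
Klainerman--Rodnianski \cite{KR03} went below $H^{5/2}$ by means of Strichartz estimates.
Smith--Tataru \cite{ST} reached $H^{2+}$ with a wave packet parametrix, and this is sharp by
Lindblad's examples \cite{Li}. Wang \cite{W17} found a second proof, based on conformal energy
estimates in a conformally rescaled spacetime.

As far as we know, every later result for compressible fluids at this regularity follows one of
these two methods. Wang's method is used for the non-relativistic equations by
Disconzi--Luo--Mazzone--Speck \cite{DLMS} and Wang \cite{W22}. It is also used by Yu \cite{Yu},
who refers to \cite{W17,DLMS} for the control of the acoustic geometry and of the conformal
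energy. The Smith--Tataru method is used by Andersson--Zhang \cite{AZ} and, for relativistic
barotropic fluids, by Zhang \cite{Zh}. In the barotropic case, \cite{W22,AZ,Zh} need no H\"older
hypothesis. We do not pursue that refinement.

\subsection{Main Idea of the Proof}

The difficulty is to bound $\p(h,s,v)$ in $L^2_tC^{0,\delta}_x$. This calls for an $L^2_tL^\infty_x$
Strichartz estimate for the acoustical metric $\bg$. By duality, it is enough to bound the energy
of the wave $U$ produced by an $L^2_tL^1_x$ source that has been mollified at a small scale $\ell$.
Let $\cF_p[U]$ be the energy flux through the past sound cone of a point $p$. With the source
suitably normalized, we prove
\[
\nm{U}_{L^2_tL^\infty_x}\lesssim\log(1/\ell)+\sup_p\cF_p[U]^{1/2},\qquad
\nm{\p U}^2_{L^\infty_tL^2_x}+\sup_p\cF_p[U]\lesssim1+\nm{U}_{L^2_tL^\infty_x}.
\]
The first inequality is Kirchhoff's formula, arranged so that its errors contain only first
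derivatives of $U$ tangent to the cone. The second is the energy identity. Together they bound the
energy by $\log(1/\ell)$, a loss that is harmless because $N>2$.

This argument looks at one cone at a time, and never compares cones with different vertices. It
needs a single geometric estimate, for the null second fundamental form. As a result we use no
spacetime eikonal function, initial foliation, mass aspect function or conformal factor. We also
use no dispersive or weighted energy estimate, no rescaling, and no frequency-dependent
subdivision of the time interval.

Several ingredients come from earlier work.
\begin{itemize}
\item The wave--transport structure is due to \cite{DS}. We rederive the weak form of it that we
need. The reduction to a spatial div--curl system is from \cite{Yu}. The transport--Schauder
argument, and the flux of $\cC,\cD$ through sound cones, are from \cite{DLMS}.
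\item The renormalization of $\tr\chi$ in the Raychaudhuri equation is from \cite{KR03}. Estimating
a characteristic surface through an elliptic equation for its graph is an idea of \cite{ST}.
\item Kirchhoff formulas on curved backgrounds go back to Sobolev \cite{So} and Choquet-Bruhat
\cite{CB}. Klainerman--Rodnianski \cite{KR07} adapted them to rough cones. The closest precedent
for our use is Wang \cite{W12}, who combined such a formula with flux bounds to estimate the second
fundamental form of a vacuum spacetime in $L^\infty_xL^2_t$.
\end{itemize}
What we believe to be new is the derivation of the Strichartz estimate from the two inequalities above.

\subsection{Paper Outline}

Section \ref{S:form} derives the wave--transport formulation. Section \ref{S:main} states the
theorem precisely and sets up the bootstrap. Section \ref{S:energy} contains the estimates on
constant-time slices, and Section \ref{S:cone} those on sound cones. Section \ref{S:str} proves the
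Strichartz estimate, and Section \ref{S:close} closes the bootstrap.

We quote without proof only the classical local theory of symmetric hyperbolic systems, basic
Littlewood--Paley and product estimates, elliptic regularity for the Laplacian of the round sphere,
and standard identities of Lorentzian geometry.

\section{The Relativistic Euler Equations and Their Geometric Formulation}\label{S:form}

\subsection{Notations}

Greek indices run over $0,\dots,3$ and Latin indices over $1,2,3$. In this section they are moved
with $M$, and $\epsilon^{0123}=-1$. We write $\p$ for the spacetime gradient, $\nabla$ for the
spatial gradient, and $\Sigma_t=\{t\}\times\R^3$. The symbol $\f$ denotes an array of smooth
functions of the indicated arguments, which may change from line to line. Thus
$\f(Y)\cdot(A_1,A_2)$ is a linear combination of the components of $A_1$ and $A_2$ whose
coefficients are smooth in $Y$.

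\subsection{Definitions of the Fluid Variables}

The enthalpy is $H=\overline He^h$, where $\overline H>0$ is constant. The \emph{regime of
hyperbolicity} is an open set $\mathcal O$ of values of $(h,s)$ on which the sound speed $c$, the
number density $n$ and the temperature $\theta$ are smooth, with $0<c\le1$ and $n>0$. We put
$q=\theta/H$ and $\Theta=\theta-\p\theta/\p h$.

\begin{definition}[Fluid variables]\label{defvar}
For a one-form $V$ let $\vort^\mu(V)=-\epsilon^{\mu\nu\kappa\lambda}v_\nu\p_\kappa V_\lambda$.
Set $\omega=\vort(Hv)$, $S=ds$, and
\begin{align*}
\cC^\mu&=\vort^\mu(\omega)+c^{-2}\epsilon^{\mu\nu\kappa\lambda}v_\nu(\p_\kappa h)\omega_\lambda
+\Theta\big(S^\mu\p_\kappa v^\kappa+v^\mu S^\kappa\p_\kappa h-S^\kappa\p^\mu v_\kappa\big),\\
\cD&=n^{-1}\big(\p_\kappa S^\kappa+(1-c^{-2})S^\kappa\p_\kappa h\big).
\end{align*}
We collect the unknowns in the arrays
\[
\Psi=(h,s,v^1,v^2,v^3),\qquad Y=(\Psi,\omega,S),\qquad Z=(\cC,\cD).
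\]
\end{definition}

Thus $(\omega,S)=\f(\Psi)\p\Psi$ and $Z=\f(Y)\p Y$. Sobolev norms of $v$ always refer to $v-(1,0,0,0)$.

\begin{definition}[Acoustical metric and material derivative]
Let
\[
\bg^{\mu\nu}=\frac{c^2M^{\mu\nu}+(c^2-1)v^\mu v^\nu}{c^2+(1-c^2)(v^0)^2},\qquad
\bT^\mu=-\bg^{\mu0},\qquad \bB=\p_t+b^a\p_a,\quad b^a=\frac{v^a}{v^0}.
\]
We denote by $\bg$ the corresponding Lorentzian metric, by $\bD$ its connection, by $\Box$ its
covariant wave operator, by $dV$ its volume form, and by $g$ the metric it induces on $\Sigma_t$.
\end{definition}

We have $\bg^{00}=-1$, the vector $\bT$ is the unit normal to $\Sigma_t$, and $\bB$ is $\bg$-timelike.

The system \eqref{euler} is symmetrizable hyperbolic (see \cite[Chapter 1]{Ch}). In particular
\begin{equation}\label{first}
\p_t\Psi=\f(\Psi)\nabla\Psi .
\end{equation}
A \emph{smooth solution} is one for which $\Psi$ is a smooth function of $t\in[0,T_{\max})$ with
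values in every $H^k(\R^3)$, where $T_{\max}$ is maximal. We use the classical continuation
principle \cite{Ka,Ma}: if $T_{\max}<\infty$, then either $\Psi$ leaves every compact subset of
$\mathcal O\times\R^3$ or $\int_0^{T_{\max}}\nm{\p\Psi}_{L^\infty}dt=\infty$.

\subsection{The Wave--Transport Formulation}

\begin{proposition}\label{structure}
Let $\eta$ be either of the one-forms $\omega$, $S$, and let $G^{ab}=\delta^{ab}-b^ab^b$. Then
$\eta_0=-b^a\eta_a$, and
\begin{subequations}
\begin{align}
\bg^{\mu\nu}\p_\mu\p_\nu\Psi&=\f(Y)\cdot(Z,\ \p\Psi,\ \p\Psi\,\p\Psi),\label{wave}\\
\bB\eta&=\f(Y)\,\p\Psi,\label{treta}\\
\bB Z&=\f(Y)\cdot(\p Y,\ \p Y\,\p Y),\label{trZ}\\
\big(G^{ab}\p_a\eta_b,\ \p_a\eta_b-\p_b\eta_a\big)&=\f(Y)\cdot(Z,\ \p\Psi).\label{divcurl}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
\emph{Step 1: First-order identities in the rest frame.}
The equations and Definition \ref{defvar} are Lorentz covariant. Fix a point, and apply the boost
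that takes $v$ at that point to $\p_t$. The boost depends smoothly on $v$, so it preserves relations
of the stated schematic types. Up to nonvanishing factors $\f(\Psi)$, the operators $\bB$ and
$\bg^{\mu\nu}\p_\mu\p_\nu$ become $\p_t$ and $-\p_t^2+c^2\Delta$ at that point. There
$\p v^0=0$ and $\eta_0=0$, and in three-vector notation
\begin{equation}\label{R1}
\p_th=-c^2\dv v,\qquad \p_tv=-\nabla h+qS,\qquad H\curl v=\omega .
\end{equation}
Differentiating $v^\mu\eta_\mu=0$ and using $dS=0$ gives
\begin{equation}\label{R2}
\p_\mu\eta_0=-\eta_k\p_\mu v^k,\qquad \p_tS_\mu=-S_k\p_\mu v^k .
\end{equation}

Let $\Omega_{\mu\nu}=\p_\mu(Hv_\nu)-\p_\nu(Hv_\mu)$. By \eqref{euler},
$v^\mu\Omega_{\mu\nu}=\theta S_\nu$ everywhere, so $\mathcal L_v\Omega=(\p\theta/\p h)\,dh\wedge S$.
Put $W^i=\frac12\epsilon_{ijk}\Omega_{jk}$. Then $\omega^i=v^0W^i+\epsilon_{ijk}v^j\Omega_{0k}$
everywhere. At our point $W=\omega$ and $\Omega_{0k}=\theta S_k$, and the equation for
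$\mathcal L_v\Omega$ reads
$\p_tW=(\omega\cdot\nabla)v-\omega\dv v+(\p\theta/\p h)\nabla h\times S$.
Adding $\p_tv\times\theta S=-\theta\nabla h\times S$, we get
\begin{equation}\label{R3}
\p_t\omega=(\omega\cdot\nabla)v-\omega\dv v-\Theta\,\nabla h\times S .
\end{equation}
By \eqref{R1} and \eqref{R2}, the definitions of $\cC$ and $\cD$ become
\begin{equation}\label{R4}
\begin{gathered}
\vec\cC=\curl\omega-c^{-2}\nabla h\times\omega+\Theta\,(S\dv v-S_k\nabla v^k),\qquad
\cC^0=\Theta q|S|^2,\\
n\cD=\dv S-c^{-2}S\cdot\nabla h+q|S|^2 .
\end{gathered}
\end{equation}
Equations \eqref{R2} and \eqref{R3} prove \eqref{treta}.

Write $\equiv$ for equality modulo $\f(Y)\cdot(Z,\p\Psi)$. Since $d\Omega=0$ and $\Omega=\f(Y)$, we have
$\p_\mu\omega^\mu=-\frac12\epsilon^{\mu\nu\kappa\lambda}(\p_\mu v_\nu)\Omega_{\kappa\lambda}\equiv0$.
Together with \eqref{R2}--\eqref{R4}, this gives the covariant relations
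\[
d\eta\equiv0,\qquad \p^\mu\eta_\mu\equiv0,\qquad v^\mu\p_\mu\eta\equiv0 .
\]
In the original coordinates they imply
$\p_a\eta_a\equiv\p_0\eta_0\equiv-b^a\p_a\eta_0\equiv-b^a\p_0\eta_a\equiv b^ab^b\p_b\eta_a$.
This proves \eqref{divcurl}.

\emph{Step 2: Second-order identities.}
Undoing the boost at every point turns each of \eqref{R1}--\eqref{R4} into an identity on all of
spacetime, which is affine in $\p Y$ with coefficients $\f(Y)$. We may therefore differentiate these
identities at our point as if their coefficients were constant. The error is
$\f(Y)\cdot(\p Y,\p Y\p Y)$. The identities \eqref{R1} are linear in $(\p\Psi,\omega,S)$ with
coefficients $\f(\Psi)$, so for them the error is only $\f(Y)\cdot(\p\Psi,\p\Psi\p\Psi)$.

Write $\cong$ for equality modulo the right side of \eqref{wave}. By Step 1, the quantities $\p_tS$,
$\dv S$ and $\curl\omega$ are all $\cong0$. Hence $\p_t^2s\cong0\cong\Delta s$, and
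\[
\p_t^2h\cong c^2\Delta h-c^2q\dv S\cong c^2\Delta h,\qquad
\p_t^2v\cong c^2\nabla\dv v\cong c^2\Delta v+c^2H^{-1}\curl\omega\cong c^2\Delta v .
\]
Also $\p^2v^0\cong0$. This proves \eqref{wave}.

Finally, write $\simeq$ for equality modulo the right side of \eqref{trZ}. By \eqref{R1},
\[
\nabla\curl v\simeq0,\qquad \nabla\dv v\simeq-c^{-2}\nabla\p_th,\qquad \nabla\nabla h\simeq-\nabla\p_tv .
\]
So \eqref{R2} and \eqref{R3} give
\begin{align*}
\p_t\dv S&\simeq-S\cdot\Delta v\simeq c^{-2}S\cdot\nabla\p_th,\\
\p_t\curl\omega&\simeq-\nabla\dv v\times\omega-\Theta\big((S\cdot\nabla)\nabla h-S\Delta h\big)\\
&\simeq c^{-2}\nabla\p_th\times\omega-\Theta\,(S\dv\p_tv-S_k\nabla\p_tv^k).
\end{align*}
These cancel the time derivatives of the remaining terms in \eqref{R4}. Thus $\p_tZ\simeq0$, which is \eqref{trZ}.
\end{proof}

\section{Norms, Statement of the Main Result and Bootstrap Assumptions}\label{S:main}

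\subsection{Norms and Littlewood--Paley Projections}

We abbreviate $C^{0,\delta}$ to $C^\delta$, and write $L^pX$ for $L^p([0,T];X(\R^3))$. Let
$1=\sum_\lambda P_\lambda$, $\lambda=1,2,4,\dots$, be an inhomogeneous Littlewood--Paley decomposition
in $x$. Then $\nm u_{H^\sigma}$ is equivalent to the $\ell^2$ norm of
$\lambda^\sigma\nm{P_\lambda u}_{L^2}$. For $0<\delta<1$, the norm $\nm u_{C^\delta}$ is equivalent
to the $\ell^\infty$ norm of $\lambda^\delta\nm{P_\lambda u}_{L^\infty}$.

We use the following standard facts \cite[Chapter 2]{BCD}.
\begin{itemize}
\item $\nm{u_1u_2}_{H^\sigma}\lesssim\nm{u_1}_{L^\infty}\nm{u_2}_{H^\sigma}+\nm{u_2}_{L^\infty}\nm{u_1}_{H^\sigma}$
for $\sigma>0$.
\item $\nm{\f(u)-\f(0)}_{H^\sigma}\lesssim\nm u_{H^\sigma}$ for $\sigma>0$, if $u$ takes values in a fixed compact set.
\item Elements of $H^2(\R^3)$ are multipliers on $H^\sigma$ for $0\le\sigma\le2$, and on $C^\delta$ for $\delta\le1/2$.
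\end{itemize}
We also need the commutator estimate
\begin{equation}\label{comm}
\big\|\lambda^\sigma\nm{[P_\lambda,a]\nabla u}_{L^2}\big\|_{\ell^2}
\lesssim\nm{\nabla a}_{L^\infty}\nm u_{H^\sigma}+\nm{\nabla a}_{H^\sigma}\nm u_{L^\infty},\qquad\sigma>0 .
\end{equation}
To prove it, integrate by parts in the kernel of $P_\lambda$ to get
$\nm{[P_\lambda,a]\nabla u}_{L^2}\lesssim\nm{\nabla a}_{L^\infty}\nm u_{L^2}$. This handles
$\lambda<16$. For larger $\lambda$ it handles $P_{\le\lambda/16}a$, whose commutator sees only the
frequencies of $u$ comparable to $\lambda$. For the remainder $a'=P_{>\lambda/16}a$, use
$\nm{a'\nabla P_\lambda u}_{L^2}\lesssim\nm{\nabla a}_{L^\infty}\nm{P_\lambda u}_{L^2}$ and
$\nm{P_\lambda(a'\nabla u)}_{L^2}\lesssim\nm{\nabla a'}_{L^2}\nm u_{L^\infty}$, and sum.

\subsection{Statement of the Main Theorem}

\begin{theorem}[Main theorem]\label{main}
Let $2<N<5/2$, $0<\alpha<1$, $D>0$, and let $\mathcal K\subset\mathcal O$ be compact. Fix any
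$\delta\in(0,N-2)$ with $\delta\le\alpha$. There are constants $T_0,C>0$, depending only on these
parameters and the equation of state, with the following property. Suppose that a smooth solution of
\eqref{euler} satisfies:
\begin{enumerate}
\item $\nm{h,v}_{H^N(\Sigma_0)}\le D$;
\item $\nm{\omega}_{H^N(\Sigma_0)}+\nm s_{H^{N+1}(\Sigma_0)}\le D$ and $\nm{\cC,\cD}_{C^\alpha(\Sigma_0)}\le D$;
\item $(h,s)(\Sigma_0)\subset\mathcal K$.
\end{enumerate}
Then $T_{\max}>T_0$, and on $[0,T_0]$
\begin{equation}\label{conclusion}
\nm{Y}_{L^\infty H^N}+\nm{\p Y,Z}_{L^\infty H^{N-1}}+\nm{Y,Z}_{L^\infty C^\delta}+\nm{\p Y}_{L^2C^\delta}\le C .
\end{equation}
\end{theorem}

Since $Y$ contains $\p s$, the bound \eqref{conclusion} includes $s\in L^\infty H^{N+1}$. The admissible
values of $\delta$ include every H\"older exponent propagated in \cite{Yu}.

\subsection{Bootstrap Assumptions}

Set
\[
E(t)=\nm{\Psi(t)}_{L^2}+\nm{\p\Psi(t)}_{H^{N-1}}+\nm{Z(t)}_{H^{N-1}},\qquad m(t)=\nm{\p Y(t)}_{C^\delta}.
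\]
We assume that $T\le T_0\le1$, that $T<T_{\max}$, and that
\begin{equation}\label{boot}
\sup_{[0,T]}E\le A,\qquad \nm m_{L^2(0,T)}\le1 .
\end{equation}
The constant $A$ will be fixed in Section \ref{S:close}. We write $C_0$ for constants that depend only
on the parameters of Theorem \ref{main}. The constants in $\lesssim$, and the smallness of $T_0$, may
also depend on $A$. No constant depends on $T$ or on higher norms of the solution.

The hypotheses and $S_0=-b^aS_a$ give $\nm{Y(0)}_{H^N}\le C_0$. Then \eqref{first} and \eqref{treta}
give $\nm{\p Y(0)}_{H^{N-1}}\le C_0$, so $E(0)\le C_0$. By \eqref{boot},
$\nm{Y(t)-Y(0)}_{C^\delta}\le T^{1/2}$. Hence, for small $T_0$,
\begin{equation}\label{compact}
\nm{Y(t)}_{C^\delta}\le C_0,\quad\text{and $(h,s)$ stays in a fixed compact subset of }\mathcal O .
\end{equation}
In particular $g$ and $G$ are uniformly positive definite, $\bB$ is uniformly timelike, and
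$|\p\bg|+|\p b|\le C_0m$.

\section{Energy, Elliptic and Schauder Estimates}\label{S:energy}

\subsection{The Basic Energy Inequalities}

For a function $\phi$, let
$Q_{\mu\nu}=\p_\mu\phi\,\p_\nu\phi-\frac12\bg_{\mu\nu}\bg^{-1}(d\phi,d\phi)$. Then
$Q(\bT,\bT)\approx|\p\phi|^2$, and
\begin{equation}\label{currents}
\bD^\mu(Q_{\mu\nu}\bT^\nu)=\Box\phi\,\bT\phi+O(m|\p\phi|^2),\qquad
\bD_\mu(\phi^2\bB^\mu)=2\phi\,\bB\phi+O(m\phi^2).
\end{equation}
The divergence theorem and Gr\"onwall's inequality give
\begin{equation}\label{en1}
\nm{\p\phi}^2_{L^\infty L^2}\le C_0\nm{\p\phi(0)}^2_{L^2}
+C_0\sup_{t\le T}\Big|\int_{[0,t]\times\R^3}\Box\phi\,\bT\phi\,dV\Big| .
\end{equation}
From this and its analogue for $\bB$ we obtain
\begin{equation}\label{en2}
\nm{\p\phi}_{L^\infty L^2}\le C_0\big(\nm{\p\phi(0)}_{L^2}+\nm{\Box\phi}_{L^1L^2}\big),\qquad
\nm{\phi}_{L^\infty L^2}\le C_0\big(\nm{\phi(0)}_{L^2}+\nm{\bB\phi}_{L^1L^2}\big).
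\end{equation}

\subsection{Elliptic Div--Curl Estimates}

\begin{lemma}\label{elliptic}
For a spatial one-form $\eta$ on $\Sigma_t$, let $\mathcal L_G\eta=(G^{ab}\p_a\eta_b,\curl\eta)$.
If $(X,p)$ is $(H^{N-1},2)$ or $(C^\delta,\infty)$, then
$\nm{\nabla\eta}_X\lesssim\nm{\mathcal L_G\eta}_X+\nm\eta_{L^p}$.
\end{lemma}

\begin{proof}
Let $G'=P_{\le\Lambda}G$ with $\Lambda$ large. Since $\nm\Psi_{H^N}\lesssim1$, we have
$\nm{G-G'}_{H^2}\lesssim\Lambda^{2-N}$ and $\nm{\nabla G'}_{L^\infty}\lesssim\Lambda$. For each fixed $x$,
the constant-coefficient operator $\mathcal L_{G'(x)}$ has a uniformly injective symbol. So, for
$\lambda\ge\Lambda^2$,
\[
\nabla P_\lambda\eta(x)=\int K_{\lambda,x}(x-x')\,(\mathcal L_{G'(x)}P_\lambda\eta)(x')\,dx',\qquad
|K_{\lambda,x}(\cdot)|\lesssim\lambda^3(1+\lambda|\cdot|)^{-5}.
\]
Replace $G'(x)$ by $G'(x')$, and then commute $G'$ with $P_\lambda$. Each step gains a factor
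$\Lambda/\lambda\le\Lambda^{-1}$, so
\[
\nm{\nabla P_\lambda\eta}_{L^p}\lesssim\nm{P_\lambda\mathcal L_{G'}\eta}_{L^p}
+\Lambda^{-1}\sum_{\lambda/4\le\lambda'\le4\lambda}\nm{\nabla P_{\lambda'}\eta}_{L^p}.
\]
Now sum in $\lambda$, use Bernstein's inequality for $\lambda<\Lambda^2$, and recall that $H^2$
multiplies $X$. We obtain
\[
\nm{\nabla\eta}_X\lesssim\nm{\mathcal L_G\eta}_X+(\Lambda^{2-N}+\Lambda^{-1})\nm{\nabla\eta}_X+C_\Lambda\nm\eta_{L^p}.
\]
For large $\Lambda$ the middle term can be absorbed.
\end{proof}

\subsection{Estimates for the Fluid Variables}

\begin{proposition}\label{fluid}
Under \eqref{boot}, the following estimates hold on $[0,T]$:
\begin{subequations}
\begin{gather}
\nm Y_{H^N}+\nm{\p Y}_{H^{N-1}}+\nm Z_{C^\delta}\lesssim1,\label{F1}\\
m\lesssim1+\nm{\nabla\Psi}_{C^\delta},\label{F2}\\
\big\|\lambda^{N-1}\nm{\Box P_\lambda\Psi,\ \bB P_\lambda Z}_{L^2}\big\|_{\ell^2}
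+\nm{\Box\nabla\Psi,\ \bB\nabla Z}_{L^2}\lesssim1+m,\label{F3}\\
E\le C_0+CT^{1/2},\quad\text{where }C\lesssim1.\label{F4}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
Lemma \ref{elliptic}, \eqref{divcurl} and $\eta_0=-b^a\eta_a$ give
$\nm{\omega,S}_{H^N}\lesssim1+\nm{\omega,S}_{H^2}$. Since
$\nm{\omega,S}_{L^2}\lesssim\nm{\p\Psi}_{L^2}\lesssim1$, interpolation yields $\nm Y_{H^N}\lesssim1$.
The time derivatives of $\omega$ and $S$ are given by \eqref{treta}.

The flow of $\bB$ is bi-Lipschitz, with constant at most $\exp(C_0\int m)$. Integrating \eqref{trZ} along it gives
\[
\nm{Z(t)}_{C^\delta}\lesssim D+\int_0^t(m+m^2)\,dt'\lesssim1 .
\]
This proves \eqref{F1}. The H\"older case of Lemma \ref{elliptic}, with \eqref{first}, \eqref{treta}
and \eqref{compact}, then gives \eqref{F2}.

By \eqref{F1} and the product estimates, the right sides of \eqref{wave} and \eqref{trZ} are
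$O(1+m)$ in $H^{N-1}$. Because $\bg^{00}=-1$, the commutators with $P_\lambda$ have the form
$[P_\lambda,\bg]\nabla\p\Psi$ and $[P_\lambda,b]\nabla Z$. They are controlled by \eqref{comm} with
$\sigma=N-1$. The commutators with $\nabla$ are bounded pointwise by $m(|\nabla\p\Psi|+|\nabla Z|)$.
Finally, $\Box-\bg^{\mu\nu}\p_\mu\p_\nu$ is a first-order operator with coefficients $O(m)$.
This proves \eqref{F3}.

For \eqref{F4}, apply \eqref{en2} to $P_\lambda\Psi$ and $P_\lambda Z$, and take the weighted $\ell^2$
norm. Then use \eqref{F3}, $\int_0^T(1+m)\le2T^{1/2}$ and $\nm{\Psi(t)}_{L^2}\le C_0+AT$.
\end{proof}

\section{Control of the Acoustic Geometry}\label{S:cone}

\subsection{Geometric Setup}

Fix $p=(t_p,x_p)$ with $0<t_p\le T$. In this section and in Section \ref{S:kir} we use the affine coordinates
\[
r=t_p-t,\qquad x'=g(p)^{1/2}\big(x-x_p+r\vec\bT(p)\big),
\]
and we drop the prime. Thus $r$ is a time coordinate, $p$ is the origin, $\bg(p)=M$, and still
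$\bg^{00}=-1$. We reverse $\bT$ so that $\bT r=1$. We continue to regard $Y$ and $Z$ as arrays of
scalars. Their norms change by bounded factors, and all estimates below are uniform in $p$.

For $\vartheta\in\Stwo$ let $r\mapsto(r,X(r,\vartheta))$ be the null geodesic from $p$ with initial tangent
$(1,\vartheta)$. Its tangent $L=(1,\p_rX)$ satisfies
\begin{equation}\label{geod}
\p_rL^\mu=-\Gamma^\mu_{\beta\gamma}L^\beta L^\gamma+\varkappa L^\mu,\qquad
\varkappa=\Gamma^0_{\beta\gamma}L^\beta L^\gamma,
\end{equation}
that is, $\bD_LL=\varkappa L$. Since $L$ is null and $L^0=1$, it is bounded. So the geodesics exist for
$0\le r\le t_p$. The map $\Phi_r=X(r,\cdot)/r$ is smooth in $(r,\vartheta)$ up to $r=0$, and
$\Phi_0=\mathrm{id}$. Functions on the cone are viewed as functions of $(r,\vartheta)$.

We work on an interval $[0,\tau]$ on which
\begin{equation}\label{round}
\nm{\Phi_r-\mathrm{id}}_{C^1(\Stwo)}\le1/100 .
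\end{equation}
Then $\hat x=\Phi_r/|\Phi_r|$ is a local diffeomorphism of $\Stwo$, hence a diffeomorphism, and it is
uniformly bi-Lipschitz. The section $\cS_r=X(r,\Stwo)$ of the cone is therefore a radial graph
$|x|=r(1+\rho_r(\hat x))$. Its area element satisfies $d\sigma\approx r^2d\vartheta$. Moreover, $\Phi_r$ is
uniformly bi-Lipschitz as a map into $\R^3$, so
\begin{equation}\label{area}
\sigma(\cS_r\cap B)\lesssim\min(r,\ell)^2\qquad\text{for every ball $B$ of radius }\ell .
\end{equation}

By the Gauss lemma, $L$ is orthogonal to $\cS_r$. Hence $\bN=L-\bT$ is the unit normal to $\cS_r$ within
its time slice. Put $\uL=\bT-\bN$. Let $\Pi^i_j=\delta^i_j-\bN^i\bN_j$ be the projection onto $T\cS_r$, with
indices now moved by $g$. Let $\sn$ and $\slashed\Delta$ be the gradient and Laplacian of $\cS_r$. Define
\[
\chi_{ij}=\bg(\bD_{\Pi\p_i}L,\Pi\p_j),\qquad \cchi=\chi-r^{-1}\Pi,
\]
and define $\underline\chi$ like $\chi$, with $\uL$ in place of $L$. Traces are taken with $g$.

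Let $\p_A$ be an angular derivative. The vector $\bD_{\p_AX}L$ is orthogonal to $L$, so it equals
$\chi\,\p_AX$ plus a multiple of $L$. Comparing time components shows that the multiple is
$\Gamma^0_{i\gamma}\p_AX^iL^\gamma$. The spatial components then give
\begin{equation}\label{jacobi}
\p_r\p_A\Phi=\big(\cchi+\f(\Psi,L)\p\Psi\big)\p_A\Phi .
\end{equation}
Since also $\cchi\bN=0$, this shows that $\cchi$ extends smoothly to $r=0$.

We measure Cartesian components in the Banach algebra
\[
\cA=C^\delta(\Stwo)\cap H^1(\Stwo).
\]
Smooth functions map bounded sets of $\cA$ to bounded sets. Bi-Lipschitz changes of variable preserve
$\cA$, so it does not matter whether we use $\vartheta$ or $\hat x$ as the variable. Set
\[
k(r)=1+\nm{\p\Psi}_\cA+\nm Z_\cA,\qquad y(r)=\nm\cchi_\cA .
\]
For a function $a(r)$, let $\bar a(r)=r^{-1}\int_0^ra$. Hardy's inequality states that
$\nm{\bar a}_{L^2}\le2\nm a_{L^2}$.

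\subsection{Energy Estimates along Sound Cones}

Let $\cJ$ be the solid region enclosed by the cone for $0\le r\le\tau$. Define the flux
\[
\cF[\phi]=\int_0^\tau\!\!\int_{\cS_r}\big((L\phi)^2+|\sn\phi|^2\big)\,d\sigma\,dr .
\]

\begin{lemma}\label{flux}
If \eqref{round} holds on $[0,\tau]$, then
\begin{equation}\label{fluxineq}
\cF[\phi]\lesssim\nm{\p\phi}^2_{L^\infty L^2}+\Big|\int_\cJ\Box\phi\,\bT\phi\,dV\Big| .
\end{equation}
Moreover, $\nm Y_\cA\lesssim1$ and $\nm k_{L^2(0,\tau)}\lesssim1$.
\end{lemma}

\begin{proof}
Integrate \eqref{currents} over $\cJ$. Since $2Q(\bT,L)=(L\phi)^2+|\sn\phi|^2$, the first identity gives
\eqref{fluxineq}. Since $|\bg(\bB,L)|\approx1$, the second gives
\[
\int_0^\tau\!\!\int_{\cS_r}\phi^2\,d\sigma\,dr\lesssim\nm\phi_{L^\infty L^2}^2+\nm{\bB\phi}^2_{L^1L^2}.
\]
Apply the first estimate to $\nabla\Psi$ and the second to $\nabla Z$, and use \eqref{F3}. Note that
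$\nm{\nabla_\vartheta\phi}_{L^2(\Stwo)}\approx\nm{\sn\phi}_{L^2(\cS_r)}$. We find that
$\nabla_\vartheta(\nabla\Psi,Z)$ is bounded in $L^2(dr\,d\vartheta)$. Also, $X(r,\cdot)$ is uniformly
Lipschitz, so $\nm{\nabla\Psi,Z}_{C^\delta(\Stwo)}\lesssim1+m$ and $\nm Y_{C^\delta(\Stwo)}\lesssim1$.

Next, for $\phi\in H^1(\R^3)$ the Cauchy--Schwarz inequality along rays gives
$|\phi(R\hat x)|^2\le R^{-1}\int_R^\infty|\nabla\phi(R'\hat x)|^2R'^2\,dR'$. With $\phi=\nabla Y$, this yields
$\nm{\nabla_\vartheta Y}^2_{L^2(\Stwo)}\lesssim r\nm{\nabla^2Y}^2_{L^2}\lesssim1$. Thus $\nm Y_\cA\lesssim1$.
By \eqref{first} we now have $\nm{\p\Psi}_\cA\lesssim\nm{\nabla\Psi}_\cA$, and the bound for $k$ follows.
\end{proof}

\subsection{The Main Estimate for the Cones}

\begin{proposition}\label{cone}
If $T_0$ is small, then \eqref{round} holds on all of $[0,t_p]$, and
$\nm L_\cA\lesssim1$ and $\nm{k}_{L^2(0,t_p)}+\nm{y}_{L^2(0,t_p)}\lesssim1$.
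\end{proposition}

\begin{proof}
Assume \eqref{round} on $[0,\tau]$. We prove the estimates there and then improve \eqref{round}. We write
$e$ for any quantity with $\nm{e(r)}_\cA\lesssim r\bar k(r)$. By Lemma \ref{flux}, $r\bar k\lesssim T^{1/2}$.

\emph{Step 1: First derivatives of the cone.}
By \eqref{geod}, $\nm{L(r)-L(0)}_\cA\lesssim\int_0^rk\,(1+\nm L_\cA)^3$. For small $T_0$, a continuity argument
gives $L=(1,\vartheta)+e$. Integrating $\p_rX=\vec L$ and $\p_r\bg=L^\mu\p_\mu\bg$ along the generators gives
$\Phi=\vartheta+e$ and $\bg=M+e$. Consequently
\[
\rho=e,\qquad \hat x=\vartheta+e,\qquad \bN=\hat x+e,\qquad \Pi=\hat\Pi+e,
\quad\text{where }\hat\Pi=I-\hat x\otimes\hat x .
\]

\emph{Step 2: The trace controls the whole form.} We claim that
\begin{equation}\label{tracecontrols}
y\lesssim\nm{\tr\cchi}_\cA+k+\bar k .
\end{equation}
Fix $r$, and extend $\rho=\rho_r$ to $\R^3\setminus\{0\}$ as a homogeneous function of degree zero. Then
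$\cS_r$ is the zero set of $u=|x|-r-r\rho(x)$. The form $\chi$ is the second fundamental form of $\cS_r$ in
its time slice, plus the tangential part of $\bD\bT$. Hence
\[
\chi_{ij}=|du|_g^{-1}\,\Pi_i^a\Pi_j^b\,\p_a\p_bu+\f(\Psi,L)\p\Psi .
\]
Since $\p_iu=|du|_g\bN_i$ and $\hat x^i\p_iu=1$, we have $|du|_g^{-1}=\bN_i\hat x^i=1+e$. Put
$\mathsf H=(\nabla^2\rho)(\hat x)$. On $\cS_r$ we have $r\nabla^2u=|\Phi|^{-1}\hat\Pi-|\Phi|^{-2}\mathsf H$. Therefore
\begin{equation}\label{chigraph}
r\cchi=-\hat\Pi\mathsf H\hat\Pi+e\cdot\mathsf H+e+r\,\f(\Psi,L)\p\Psi .
\end{equation}
The Euclidean trace of $\hat\Pi\mathsf H\hat\Pi$ is $\Delta_{\Stwo}\rho$. The Schauder and $H^3$ estimates for
the round Laplacian, followed by the trace of \eqref{chigraph}, give
\[
\nm{\mathsf H}_\cA\lesssim\nm{\Delta_{\Stwo}\rho}_\cA+\nm\rho_{L^\infty}
\lesssim r\nm{\tr\cchi}_\cA+T^{1/2}\nm{\mathsf H}_\cA+r(k+\bar k).
\]
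Absorb the term $T^{1/2}\nm{\mathsf H}_\cA$ and return to \eqref{chigraph}. This proves \eqref{tracecontrols}.

\emph{Step 3: The trace.} We use the Raychaudhuri equation and the coordinate formula for the Ricci tensor:
\begin{align*}
\p_r\tr\chi&=-|\chi|^2+\varkappa\tr\chi-\mathbf{Ric}(L,L),\\
\mathbf{Ric}_{\mu\nu}&=-\tfrac12\bg^{\beta\gamma}\p_\beta\p_\gamma\bg_{\mu\nu}
+\tfrac12(\p_\mu\Gamma_\nu+\p_\nu\Gamma_\mu)+\f(\bg)\,\p\bg\,\p\bg .
\end{align*}
Here $\Gamma_\mu=\bg_{\mu\nu}\bg^{\beta\gamma}\Gamma^\nu_{\beta\gamma}$. Put $\Gamma_L=\Gamma_\mu L^\mu$. Since $\bg$ is a
function of $\Psi$, equations \eqref{wave} and \eqref{geod} give
\[
\mathbf{Ric}(L,L)=\p_r\Gamma_L+\f(Y,L)\cdot(Z,\p\Psi,\p\Psi\p\Psi).
\]
Also $|\chi|^2=2r^{-2}+2r^{-1}\tr\cchi+|\cchi|^2$. Hence $z=\tr\cchi+\Gamma_L$ satisfies
\[
r^{-2}\p_r(r^2z)=2r^{-1}(\varkappa+\Gamma_L)-|\cchi|^2+\varkappa\tr\cchi+\f(Y,L)\cdot(Z,\p\Psi,\p\Psi\p\Psi).
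\]
The right side is $O(k/r+y^2+k^2)$ in $\cA$, and $r^2z$ vanishes at $r=0$. So
$\nm z_\cA\lesssim\bar k+\int_0^r(y^2+k^2)$.

\emph{Step 4: Conclusion.} Let $I(r)=\int_0^ry^2$. Steps 2 and 3, with $k\ge1$ and $\nm k_{L^2}\lesssim1$, give
$y\lesssim k+\bar k+I$. By Hardy's inequality, $I\le C+CTI^2$ with $C\lesssim1$. The function $I$ is continuous
and $I(0)=0$, so $I\le2C$ once $4C^2T_0<1$. Now \eqref{jacobi} and Step 1 give
\[
\nm{\Phi_r-\mathrm{id}}_{C^1}\lesssim\int_0^r(y+k)\lesssim T^{1/2}.
\]
This improves \eqref{round}. By continuity we may take $\tau=t_p$.
\end{proof}

\section{The Kirchhoff Inequality and the Strichartz Estimate}\label{S:str}

From now on $\tau=t_p$. We write $\cF_p$ and $\cJ_p$ for the flux and the solid cone.

\subsection{The Kirchhoff Inequality}\label{S:kir}

\begin{proposition}\label{kirchhoff}
If $U$ is smooth and vanishes near $\Sigma_0$, then
\[
|U(p)|\lesssim\int_0^{t_p}\frac1r\int_{\cS_r}|\Box U|\,d\sigma\,dr+\cF_p[U]^{1/2}.
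\]
\end{proposition}

\begin{proof}
Let $K=k+y$. Since $\uL=2\bT-L$ and $\bg(L,\uL)=-2$, we have
\[
\bD_L\uL=-\varkappa\uL+V,\qquad \tr\underline\chi=-2/r+O(K),
\]
where $V$ is tangent to $\cS_r$ and $|V|\lesssim K$. The mean curvature vector of $\cS_r$ is
$\frac12(\tr\chi\,\uL+\tr\underline\chi\,L)$. Taking the trace of $\bD^2U$ in the null frame gives
\begin{equation}\label{nullbox}
\Box U=-\p_r(\uL U)-\big(\varkappa+\tfrac12\tr\chi\big)\uL U-\tfrac12\tr\underline\chi\,LU+VU+\slashed\Delta U .
\end{equation}

The area element is $d\sigma=J\,d\vartheta$, where $\p_r\log J=\tr\chi$ and $J/r^2\to1$ as $r\to0$. Thus
$J=r^2\exp\int_0^r\tr\cchi$. Define
\[
w=r\exp\int_0^r\big(\varkappa+\tfrac12\tr\cchi\big),\qquad
\psi=\int_0^r\big(\varkappa-\tfrac12\tr\cchi\big).
\]
Then $w\approx r$, $\p_rw=(\varkappa+\frac12\tr\chi)w$ and $w/J=e^\psi/r$. Moreover,
\begin{equation}\label{weights}
\big|1+\tfrac12w\tr\underline\chi\big|\lesssim r(K+\bar K),\qquad
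\nm{\sn\psi}_{L^2(d\vartheta)}\lesssim r^{-1}\nm\psi_\cA\lesssim\bar K .
\end{equation}

Multiply \eqref{nullbox} by $w$ and integrate with respect to $d\vartheta\,dr$. The first two terms on the right
combine to $-\p_r(w\,\uL U)$. This integrates to zero, because $w=0$ at the vertex and $U=0$ near $\Sigma_0$.
Next, $\iint LU\,d\vartheta\,dr=-4\pi U(p)$. Finally, integration by parts on $\cS_r$ gives
\[
\int_{\Stwo}w\,\slashed\Delta U\,d\vartheta=\int_{\cS_r}\frac{e^\psi}r\,\slashed\Delta U\,d\sigma
=-\int_{\Stwo}w\,\sn\psi\cdot\sn U\,d\vartheta .
\]
We arrive at the identity
\[
4\pi U(p)=\iint\Big\{-w\,\Box U-\big(1+\tfrac12w\tr\underline\chi\big)LU+w\,(V-\sn\psi)\cdot\sn U\Big\}\,d\vartheta\,dr .
\]
The first term is bounded as stated, since $w\,d\vartheta\approx r^{-1}d\sigma$. By \eqref{weights}, the others are at
most a constant times
\[
\int_0^{t_p}(K+\bar K)\,\nm{LU,\sn U}_{L^2(\cS_r)}\,dr\lesssim\nm K_{L^2}\,\cF_p[U]^{1/2}.
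\]
Proposition \ref{cone} completes the proof.
\end{proof}

\subsection{The Strichartz Estimate}

We return to the original coordinates. Fix a smooth even function $\varphi\ge0$, supported in the unit ball of
$\R^{1+3}$, with integral one. Let $\varphi_\ell=\ell^{-4}\varphi(\cdot/\ell)$.

\begin{theorem}\label{strichartz}
Under \eqref{boot}, for $0<\ell<T/2$ and every smooth $\phi$,
\[
\nm{\varphi_\ell*\nabla\phi}_{L^2([\ell,T-\ell];L^\infty)}
\lesssim\ell^{-1}\sqrt{\log(1/\ell)}\,\big(\nm{\p\phi}_{L^\infty L^2}+\nm{\Box\phi}_{L^1L^2}\big).
\]
\end{theorem}

\begin{proof}
\emph{Step 1: The dual wave.} Let $\zeta\in C_c^\infty((\ell,T-\ell)\times\R^3)$ with $\nm\zeta_{L^2L^1}\le1$, and put
$F=\ell\,\varphi_\ell*\zeta$. Let $U$ solve
\[
\sqrt{|\det\bg|}\;\Box U=F
\]
with zero data on $\Sigma_0$. Then $\Box U\,dV=F\,dx\,dt$. The function $U$ is smooth, has compact support in
$[0,T]\times\R^3$, and vanishes near $\Sigma_0$. So the quantities
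\[
\mathcal E=\nm{\p U}_{L^\infty L^2},\qquad \mathcal X=\nm U_{L^2L^\infty}
\]
are finite.

Let $a(t)=\ell^{-1}\int_{|t'-t|\le\ell}\nm{\zeta(t')}_{L^1}dt'$. Then $\nm a_{L^2}\le2$ and
$\nm a_{L^\infty}\lesssim\ell^{-1/2}$. We have the pointwise bound
\[
(|F|+\ell|\p F|)(t,x)\lesssim\ell^{-3}\int_{|t'-t|\le\ell}\int_{|x'-x|\le\ell}|\zeta|\,dx'dt' .
\]
It gives $\nm{F(t)}_{L^1}+\ell\nm{\p F(t)}_{L^1}\lesssim\ell a(t)$ and $\nm{F(t)}_{L^\infty}\lesssim\ell^{-2}a(t)$. Hence
\begin{equation}\label{src1}
\nm{F(t)}_{L^{6/5}}\lesssim\ell^{1/2}a(t)\lesssim1,\qquad
\nm{\p_\mu(F\bT^\mu)}_{L^2L^1}\lesssim1+\ell^{1/2}\nm m_{L^2}\lesssim1 .
\end{equation}
By Fubini's theorem and \eqref{area}, it also gives, on the cone of any point $p$,
\begin{equation}\label{src2}
\int_{\cS_r}|F|\,d\sigma\lesssim\min(1,r^2/\ell^2)\,a(t_p-r).
\end{equation}

\emph{Step 2: $\mathcal X$ controls the energy and the flux.} Integrate $\int F\,\bT U\,dx\,dt$ by parts, either over a
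slab $[0,t]\times\R^3$ or over a solid cone $\cJ_p$. By \eqref{src1}, the interior term is $O(\mathcal X)$. For a slab,
the boundary term is at most $\nm{F(t)}_{L^{6/5}}\nm{U(t)}_{L^6}\lesssim\mathcal E$. For a cone, \eqref{src2} bounds the
boundary term by a constant times $\int a(t)\nm{U(t)}_{L^\infty}dt\lesssim\mathcal X$. So \eqref{en1} gives
$\mathcal E^2\lesssim\mathcal X+\mathcal E$, and \eqref{fluxineq} gives $\cF_p[U]\lesssim\mathcal E^2+\mathcal X$. Therefore
\begin{equation}\label{loop}
\mathcal E^2+\sup_p\cF_p[U]\lesssim1+\mathcal X .
\end{equation}

\emph{Step 3: The flux controls $\mathcal X$.} By Proposition \ref{kirchhoff}, \eqref{src2} and \eqref{loop},
\[
\nm{U(t)}_{L^\infty}\lesssim\int_0^t\frac{\min(1,r^2/\ell^2)}r\,a(t-r)\,dr+(1+\mathcal X)^{1/2}.
\]
The kernel has $L^1(0,1)$ norm $O(\log(1/\ell))$. Young's inequality gives
$\mathcal X\lesssim\log(1/\ell)+(1+\mathcal X)^{1/2}$, so $\mathcal X\lesssim\log(1/\ell)$. By \eqref{loop},
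\begin{equation}\label{dualenergy}
\mathcal E\lesssim\sqrt{\log(1/\ell)} .
\end{equation}

\emph{Step 4: Duality.} For $i=1,2,3$, consider the polarized energy current
\[
\mathbf J_\mu=\p_\mu U\,\p_i\phi+\p_\mu\phi\,\p_iU-\bg_{\mu i}\,\bg^{-1}(dU,d\phi).
\]
It satisfies $\bD^\mu\mathbf J_\mu=\Box U\,\p_i\phi+\Box\phi\,\p_iU+O(m|\p U||\p\phi|)$. Integrating over
$[0,T]\times\R^3$ gives
\[
\ell\,\Big|\int\zeta\,(\varphi_\ell*\p_i\phi)\,dx\,dt\Big|=\Big|\int F\,\p_i\phi\,dx\,dt\Big|
\lesssim\mathcal E\big(\nm{\p\phi}_{L^\infty L^2}+\nm{\Box\phi}_{L^1L^2}\big).
\]
Insert \eqref{dualenergy} and take the supremum over $\zeta$.
\end{proof}

\section{Improvement of the Bootstrap Assumptions}\label{S:close}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\varepsilon=(N-2-\delta)/3\in(0,1/6)$. By Bernstein's inequality and \eqref{boot},
\begin{equation}\label{bern}
\nm{P_\lambda\nabla\Psi}_{L^\infty L^\infty}\lesssim\lambda^{5/2-N}=\lambda^{1/2-\delta-3\varepsilon}.
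\end{equation}
We claim that
\begin{equation}\label{dyadic}
\nm{P_\lambda\nabla\Psi}_{L^2L^\infty}\lesssim\lambda^{-\delta-\varepsilon}.
\end{equation}
Put $\ell=\lambda^{-1-\varepsilon}$. By \eqref{bern}, a set of times of measure at most $2\ell$ contributes
$O(\lambda^{-\delta-3\varepsilon})$ to this norm. So we may assume that $\ell<T/2$, and we may restrict to
$[\ell,T-\ell]$. Let $\phi=P_\lambda\Psi$. By \eqref{boot} and \eqref{F3},
$\nm{\p\phi}_{L^\infty L^2}+\nm{\Box\phi}_{L^1L^2}\lesssim\lambda^{1-N}$. Theorem \ref{strichartz} gives
\[
\nm{\varphi_\ell*\nabla\phi}_{L^2([\ell,T-\ell];L^\infty)}\lesssim\lambda^{-\delta-2\varepsilon}\sqrt{\log\lambda}.
\]
The mollification error is controlled by the bootstrap assumption:
\[
\nm{\nabla\phi-\varphi_\ell*\nabla\phi}_{L^2([\ell,T-\ell];L^\infty)}
\lesssim\ell\,\nm{\nabla P_\lambda\p\Psi}_{L^2L^\infty}
\lesssim\ell\lambda^{1-\delta}\nm m_{L^2}\le\lambda^{-\delta-\varepsilon}.
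\]
This proves \eqref{dyadic}.

Use \eqref{bern} for $\lambda\le T^{-1/2}$ and \eqref{dyadic} for larger $\lambda$. We get
\[
\nm{\nabla\Psi}_{L^2C^\delta}\lesssim\sum_{\lambda\le T^{-1/2}}(T\lambda)^{1/2}+\sum_{\lambda>T^{-1/2}}\lambda^{-\varepsilon}
\lesssim T^{\varepsilon/2}.
\]
By \eqref{F2}, it follows that $\nm m_{L^2(0,T)}\lesssim T^{\varepsilon/2}$.

Now take $A=4C_0$, where $C_0\ge E(0)$ is the constant in \eqref{F4}, and then choose $T_0$ small. We obtain
$\sup_{[0,T]}E\le A/2$ and $\nm m_{L^2(0,T)}\le1/2$, which strictly improves \eqref{boot}. The assumptions
\eqref{boot} hold for small $T$, and both quantities depend continuously on $T$. So \eqref{boot} holds for every
$T\le T_0$ with $T<T_{\max}$. By \eqref{compact} and the continuation principle, $T_{\max}>T_0$. Finally,
\eqref{conclusion} follows from \eqref{boot}, \eqref{compact} and \eqref{F1}.
\end{proof}

\end{document}
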